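# Quenched invariant measures for random piecewise convex maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study i.i.d. compositions of piecewise convex interval maps with bounded distortion, a common indifferent fixed point and an infinite annealed invariant measure. Under a regular variation hypothesis, we prove that pushing this measure forward from the remote past produces non-zero quenched measures if and only if an explicit integral converges. The integral involves only the first two moments of the left branch. If it diverges while the noise is asymptotically small at the fixed point, the two-sided skew product is conservative and ergodic but has no absolutely continuous $\sigma$-finite invariant measure at all. This happens for arbitrarily $C^1$-small i.i.d. perturbations, with analytic branches, of every Liverani–Saussol–Vaienti map with parameter larger than one.

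## 1. Introduction

An absolutely continuous invariant measure of a random map can be sought in two senses. An *annealed* measure is a fixed point of the averaged transfer operator. A *quenched* measure is a family of measures, indexed by the two-sided noise, which the maps carry to one another. Equivalently, it is an invariant measure of the two-sided skew product. For probability measures the two notions are linked: pushing an annealed measure forward from the remote past gives a bounded martingale, whose limit is an equivariant family with the same average [Ar]. For an infinite measure this martingale need not be bounded, and it may lose its mass.

Inoue and Toyokawa [IT] constructed annealed $\sigma$-finite measures for random versions of the piecewise convex maps of Lasota and Yorke [LY]. The basic example is the LSV map [LSV],
$$
x\mapsto x\big(1+(2x)^\alpha\big)\ \text{ on }(0,\tfrac12],\qquad x\mapsto 2x-1\ \text{ on }(\tfrac12,1],
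$$
whose invariant measure is infinite for $\alpha\ge1$. See also [BB] for annealed results on random LSV maps. Quenched measures have been constructed for random LSV maps in [BBR, DHL, W], and for random convex maps that expand on average at the origin in [CL]. In these works the quenched measures are finite. Related recurrence questions in random environments are treated in [O, DKS].

This paper solves the quenched problem for a class of random piecewise convex maps with infinite annealed measure. Write the inverse of the left branch as $x(1-v_a(x))$, where $a$ is the random parameter. We prove that the martingale keeps its mass if
$$
\mathcal I=\int_0^1\frac{\mathbb E[v_a(x)^2]}{\mathbb E[v_a(x)]}\,\frac{dx}{x}\tag{1.1}
$$
is finite, and tends to zero otherwise (Theorem 3.1). Suppose also that $\mathbb E[v_a^2]/\mathbb E[v_a]\to0$ at the origin. Then the two-sided skew product is conservative and ergodic, and $\mathcal I<\infty$ is necessary and sufficient for it to have *any* absolutely continuous $\sigma$-finite invariant measure (Theorem 3.2).

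For example, let
$$
T_a(x)=x+\frac{(1+2a)^2x^3}{(x+a)^2}\ \text{ on }(0,\tfrac12],\qquad T_a(x)=2x-1\ \text{ on }(\tfrac12,1],\tag{1.2}
$$
with $a^2$ uniform on $(0,1)$. Each $T_a$ has an equivalent $\sigma$-finite invariant measure, and so does the one-sided skew product. The two-sided skew product has none. Expanding maps without such a measure were found by Bruin and Hawkins [BH] and by Avila and Bochi [AB], and they rely on the failure of distortion control in the class $C^1$. Here the distortion is uniformly bounded, and the obstruction comes from the noise. To our knowledge, neither the criterion nor this phenomenon was known for random interval maps.

Informally, each scale near the fixed point multiplies the quenched density by a random factor of mean one, and $\mathcal I$ is the sum of the variances of these factors. The dichotomy thus resembles Kakutani's theorem [K] and the transition from weak to strong disorder for directed polymers [Co]. The proofs use the invariant cone of [LSV], elementary renewal theory and martingale inequalities. They need no spectral gap.

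### 1.1. Notation

The letters $c,C$ denote positive constants which depend only on the random map and may change from line to line. Further dependence is shown by subscripts. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. The notation $A\sim B$ means $A/B\to1$, and $o_{\mathbb P}(1)$ is a quantity tending to zero in probability. Lebesgue measure is $\lambda$. Standard facts on conservativity and inducing are taken from [A, Kr].

### 1.2. Organization

In §2 we define the model and study its annealed dynamics. In §3 we state and prove the two theorems. Examples, including (1.2), are in §4.

## 2. The model and its annealed invariant measure

Let $X=(0,1]$ and $Y=(\frac12,1]$, and let $(\mathbb A,\nu)$ be a standard probability space. For $a\in\mathbb A$, let $T_a$ equal $\tau_a$ on $(0,\frac12]$ and $S_a$ on $Y$. We assume:

**(0)** The map $(a,x)\mapsto T_a(x)$ is measurable.

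**(1)** $\tau_a:[0,\frac12]\to[0,1]$ and $S_a:[\frac12,1]\to[0,1]$ are increasing convex $C^1$ bijections, and $\tau_a(x)\ge x$.

Write
$$
\psi_a(x)=\tau_a^{-1}(x)=x(1-v_a(x)),\qquad S_a^{-1}(x)=\tfrac12+R_a(x).
$$
Then $v_a$ is non-decreasing, with values in $[0,\frac12]$. We set $v_a=\frac12$ on $[1,\infty)$ and define
$$
v=\int v_a\,d\nu,\qquad w=\int v_a^2\,d\nu,\qquad s=\frac wv,\qquad R=\int R_a\,d\nu .
$$
The remaining standing assumptions are:

**(2)** There is $d\ge2$ such that, for all $a$, the function $(T_a(x)/x)^d/T_a'(x)$ is non-decreasing on each branch.

**(3)** There is $\kappa>0$ such that $R_a(x)\lesssim x^\kappa$ uniformly in $a$.

**(4)** $v$ and $R$ are regularly varying at $0$, with respective indices $\alpha>\gamma$.

**Remark 2.1.** (I) Condition (2) is a distortion bound. Condition (3) allows critical points of bounded order. The inequality in (4) makes the annealed measure infinite.

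(II) Conditions (2)–(4) and the surjectivity of $S_a$ are not assumed in [IT]. On the other hand, our two branches need not be independent, and the individual maps need not share an asymptotic form at $0$.

Let $\Omega=\mathbb A^{\mathbb Z}$, with points $\omega=(a_k)$, measure $\mathbb P=\nu^{\mathbb Z}$ and left shift $\sigma$. We write $\mathbb E_k$ for conditional expectation given $(a_i)_{i<k}$. A function is *past-measurable* if it depends on $\omega$ only through $(a_i)_{i<0}$.

**Scales.** Choose $1=y_1>y_2>\cdots$ with $v(y_j)=2^{-j}$, and put $y_j=1$ for $j<1$. Set
$$
I_j=(y_{j+1},y_j],\qquad \Delta_{j,K}=[y_{j+K},y_{j-K}],\qquad r_j=R(y_j),\qquad s_j=s(y_j).
$$
By (4) and [BGT], $y_{j+1}/y_j\to2^{-1/\alpha}$ and $r_{j+1}/r_j\to2^{-\gamma/\alpha}$, where $\gamma\ge\kappa>0$. Hence
$$
\frac{y_j}{y_l}+\frac{r_j}{r_l}+\frac{2^lr_l}{2^jr_j}\lesssim2^{-c(j-l)}\qquad(1\le l\le j).\tag{2.1}
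$$
On $I_j$ we have $s_{j+1}/2\le s\le2s_j$. So $\mathcal I<\infty$ if and only if $\sum s_j<\infty$.

Put $\varepsilon_j=\sum_{l\ge1}2^{-\theta|j-l|}s_l$. Here $\theta>0$ is fixed and small compared with the finitely many exponents $c$ below, which do not depend on it. Since $s_l\le s_1=\frac12$,
$$
2^{-\theta j}\lesssim\varepsilon_j\lesssim1,\qquad s_l\le\varepsilon_l\le2^{\theta|j-l|}\varepsilon_j,\qquad \sum_{i=l}^j\varepsilon_i\lesssim1+\sum_{i=l}^js_i.\tag{2.2}
$$
If $s(x)\to0$ as $x\to0$, then $\varepsilon_j\to0$.

**Transfer operators.** The transfer operator of $T_a$ is $L_a=L_a^0+L_a^1$, where
$$
L_a^0f=\psi_a'\cdot f\circ\psi_a,\qquad L_a^1f=R_a'\cdot f(\tfrac12+R_a).
$$
Let $P=\int L_a\,d\nu$ and $Q=\int L_a^0\,d\nu$. Following [LSV], let $\mathcal C$ be the cone of non-increasing functions $f:X\to[0,\infty)$ for which $x^df(x)$ is non-decreasing. Condition (2) says that $x^d\phi'(x)/\phi(x)^d$ is non-decreasing for each inverse branch $\phi$. Thus $L_a^0$ and $L_a^1$ preserve $\mathcal C$.

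For $f\in\mathcal C$ put
$$
M_f(x)=\int_x^1f,\qquad m_f(x)=xf(x)+M_f(x)=\int_X\min(f,f(x)).
$$
The function $m_f$ is non-increasing, and for $Z\ge1$,
$$
f(x/Z)\le Z^df(x),\qquad m_f(x/Z)\le Z^dm_f(x),\qquad m_f(x)\approx M_f(x/2).\tag{2.3}
$$
Convexity of $xv_a(x)$ gives $0\le1-\psi_a'(x)\le2v_a(2x)$. Also $\psi_a'\ge c$, since $\psi_a'\in\mathcal C$ and $\psi_a'(\frac14)\ge\frac13$. Therefore
$$
L_a^0f(x)=f(x)e^{O(v_a(2x))},\qquad L_a^1f(x)=R_a'(x)f(\tfrac12)e^{O(x^\kappa)}.\tag{2.4}
$$
The mass above $x$ changes by an upward flux minus a downward flux:
$$
\begin{aligned}
M_{L_af}(x)-M_f(x)&=\int_{\psi_a(x)}^xf-\int_{1/2}^{1/2+R_a(x)}f\\
&=xv_a(x)f(x)e^{O(v_a(x))}-R_a(x)f(\tfrac12)e^{O(x^\kappa)}.
\end{aligned}\tag{2.5}
$$
Averaging over $a$ gives
$$
M_{Pf}(x)-M_f(x)=xv(x)f(x)e^{O(s(x))}-R(x)f(\tfrac12)e^{O(x^\kappa)}.\tag{2.6}
$$

For $f\in\mathcal C$ we always write
$$
f_0=f,\qquad f_{k+1}=L_{a_k}f_k,\qquad b_k=f_k(\tfrac12).
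$$
We also use the Markov chain $x_0=1$, $x_{n+1}=\psi_{a_n}(x_n)$.

**Lemma 2.1.**

(i) *Let $Z=\prod_{k<N}(1-v_{a_k}(y))^{-1}$. Then $\mathbb EZ^p\le e^{C_pNv(y)}$ for $p\ge1$. Any composition of some of $\psi_{a_0},\dots,\psi_{a_{N-1}}$, each used at most once, maps $[y,1]$ into $[y/Z,1]$. Moreover, $\max_{k\le N}m_{f_k}(y)\lesssim Z^dm_f(y)$.*

(ii) *$\mathbb P(x_n\ge y_l)\lesssim\exp(-cn2^{-l})$.*

(iii) *There is $K_0$ such that $\mathbb P(x_n\in\Delta_{j,K_0})\ge\frac12$ for $2^{j-2}\le n\le2^{j+1}$.*

*Proof.* The first two claims of (i) follow from independence and the monotonicity of $v_a$ and $\psi_a$. The third follows from $M_{L_af}\le M_f\circ\psi_a$ and (2.3).

A step starting in $I_i$ increases $-\log x_n$ by at least $2^{-i-1}$ on average, and the total increase over all such steps is bounded. So, from any starting point, the expected time spent in $[y_l,1]$ is $\lesssim2^l$. The Markov property gives (ii). Finally, (iii) follows from (i) and (ii). ∎

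**Lemma 2.2.** *Let $f\in\mathcal C\setminus\{0\}$ and $F=\sum_{n<2^j}P^nf$. Then $F(\frac12)\approx m_f(y_j)/r_j$, and for $x\ge y_j$,*
$$
F(x)\approx F(\tfrac12)\frac{R(x)}{xv(x)},\qquad F(x)=F(\tfrac12)\frac{R(x)}{xv(x)}\Big(1+O\Big(s(x)+x^\kappa+\frac{r_j}{R(x)}\Big)\Big).
$$

*Proof.* We may assume that $j$ is large. Put $N=2^j$ and $m=m_f(y_j)$. Lemma 2.1(i) gives $m_{P^nf}(y_j)\lesssim m$ for $n\le N$. Since $PF-F=P^Nf-f$, (2.6) yields
$$
xv(x)F(x)e^{O(s(x))}=R(x)F(\tfrac12)e^{O(x^\kappa)}+O(m)\qquad(x\ge y_j).\tag{2.7}
$$
At $x=y_j$ the left side is $\lesssim m$. Hence $F(\frac12)\lesssim m/r_j$, and then $F(x)\lesssim mR(x)/(r_jxv(x))$ for $x\ge y_j$.

For the lower bound take $x=y_{j-K}\le\frac12$ and $g=\min(f,f(x))\in\mathcal C$. By (2.6),
$$
M_g(x)-M_{P^ng}(x)\lesssim R(x)F(\tfrac12)\qquad(n<N).
$$
The upper bound applied to $g$, together with (2.1), shows that the average of $M_{P^ng}(x)$ over $n<N$ is $\lesssim2^{-cK}m_f(x)$. On the other hand, $M_g(x)\approx m_f(x)$. A large fixed $K$ therefore gives $F(\frac12)\gtrsim m/r_j$.

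Now (2.7) gives the last assertion. It also gives the lower bound for $F(x)$ when $x\ge y_{j-K'}$, with $K'$ a large constant. Monotonicity extends this bound to $x\ge y_j$. ∎

**Proposition 2.1.** *There is a unique $h\in\mathcal C$ with $Ph=h$ and $h(\frac12)=1$. It satisfies*
$$
h(x)=\frac{R(x)}{xv(x)}e^{O(s(x)+x^\kappa)},\qquad m_h(y_j)\approx y_jh(y_j)\approx2^jr_j .
$$
*In particular, $\mu=h\lambda$ is infinite.*

*Proof.* Take $f=1$ in Lemma 2.2. Then $F(\frac12)\to\infty$ and $|PF-F|(x)\le1+1/x$. The functions $F/F(\frac12)$ have a locally uniform limit point $h\in\mathcal C$, and $Ph=h$ by dominated convergence. The estimates follow from (2.6) and (2.1).

Since $\sum P^n1=\infty$, the operator $P$ is conservative, so finite subinvariant functions are invariant. Let $\tilde h$ be another solution and let $t>0$. Then $\min(h,t\tilde h)$ is invariant, and hence so is $(h-t\tilde h)^+$. If the latter vanishes at a point, it vanishes at both $T_a$-preimages for almost every $a$. Its zeros then accumulate at $0$, and therefore at $\frac12$. So $h/\tilde h$ is minimal at $\frac12$. By symmetry it is constant. ∎

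When the hypotheses of [IT] also hold, $\mu$ is the measure constructed there. The time-reversed annealed chain has transition operator $\hat P\varphi=P(h\varphi)/h$. Put $\Gamma_j=2^{-j}\sum_{n<2^j}\hat P^n$.

**Lemma 2.3.** *If $l\le j$ or $x>y_{j+1}$, then $\Gamma_j(x,I_l)\lesssim2^{-c|j-l|}$.*

*Proof.* We may assume that $|j-l|$ is large. Suppose $l<j$. By the strong Markov property it suffices to treat $x\in I_l$. Lemma 2.2, applied to $\min(h,h(y_{l+1}))$, gives $\Gamma_j(x,I_l)\lesssim2^lr_l/(2^jr_j)$.

Suppose $l>j$. From $z$ the chain moves either into $Y$ or to $\psi_a(z)\ge z/2$, the latter with probability $\lesssim d\nu(a)$. To reach $I_l$, it must lower its logarithm by at least $\log2$ through steps that start in $(0,4y_l]$. Each such step has mean decrement $\lesssim v(4y_l)\lesssim2^{-l}$. So the chain reaches $I_l$ within $2^j$ steps with probability $\lesssim2^{j-l}$. ∎

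## 3. Quenched $\sigma$-finite invariant measures

The two-sided skew product $\Theta(\omega,x)=(\sigma\omega,T_{a_0}x)$ is non-singular for $\mathbb P\times\lambda$. Its transfer operator is $(\mathcal Lg)_\omega=L_{a_{-1}}g_{\sigma^{-1}\omega}$. Its absolutely continuous $\sigma$-finite invariant measures correspond to the measurable, almost everywhere finite solutions $g\ge0$ of
$$
L_{a_0}g_\omega=g_{\sigma\omega}.\tag{3.1}
$$
A conservative ergodic transformation without a non-zero measure of this kind is said to be of *type III*.

**Theorem 3.1.** *Assume (0)–(4). Almost surely, $L_{a_{-1}}\cdots L_{a_{-n}}h$ converges locally uniformly on $X$ to a solution $h_\omega\in\mathcal C$ of (3.1).*

(a) *If $\mathcal I<\infty$, then $h_\omega>0$ almost surely and $\mathbb Eh_\omega=h$.*

(b) *If $\mathcal I=\infty$, then $h_\omega\equiv0$ almost surely.*

**Theorem 3.2.** *Assume (0)–(4), and that $s(x)\to0$ as $x\to0$. Then $\Theta$ is conservative and ergodic. It has a non-zero absolutely continuous $\sigma$-finite invariant measure if and only if $\mathcal I<\infty$. Thus $\Theta$ is of type III exactly when $\mathcal I=\infty$.*

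**Remark 3.1.** (I) The condition $s(x)\to0$ holds if $v_a(x)\to0$ uniformly in $a$. It also follows from $\mathcal I<\infty$. So in case (a), $h_\omega$ is the only solution of (3.1) up to a constant factor.

(II) Theorem 3.2 imposes no regularity in $x$ on a solution, and no integrability or past-measurability in $\omega$.

(III) We do not treat the borderline $\alpha=\gamma$, nor the conservativity of $\Theta$ when $s\not\to0$.

The proofs rest on a two-sided estimate for the fluctuations created by a single scale. We use two inequalities from [Bu]. For a martingale $\Xi$ started at zero, with increments $d_k$ and predictable quadratic variation $\langle\Xi\rangle$,
$$
\mathbb E|\Xi|\lesssim\mathbb E\langle\Xi\rangle^{1/2},\qquad \mathbb E\Xi^4\lesssim\mathbb E\langle\Xi\rangle^2+\sum\mathbb Ed_k^4.\tag{3.2}
$$

### 3.1. Fluctuations on one scale

In this subsection $f\in\mathcal C$, $j\ge2$, $N=2^j$ and $m=m_f(y_j)$. By Lemmas 2.1 and 2.2,
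$$
\mathbb E\max_{k\le N}m_{f_k}(y_j)^p\le C_pm^p,\qquad \mathbb E\max_{k\le N}b_k\lesssim m,\qquad\sum_{k<N}\mathbb Eb_k\approx m/r_j.\tag{3.3}
$$

**Lemma 3.1.** *Let $\varphi_k:\mathbb A\to[0,A]$ satisfy $\int\varphi_k\,d\nu\le A'$. Then*
$$
\mathbb E\Big|\sum_{k<N}b_k\Big(\varphi_k(a_k)-\int\varphi_k\,d\nu\Big)\Big|\lesssim m\,(AA'/r_j)^{1/2}.
$$

*Proof.* The predictable quadratic variation is at most $AA'\max b_k\sum b_k$. Apply (3.2), the Cauchy–Schwarz inequality and (3.3). ∎

The next lemma is the key step.

**Lemma 3.2.** *For $t\le N$, the sum $B_t=\sum_{k<t}b_k$ equals a deterministic number plus $\Xi_t+\mathcal E_t$, where $\mathbb E\Xi_t=0$ and:*

(a) *$\mathbb E\Xi_t^2\lesssim\varepsilon_j(m/r_j)^2$ and $\mathbb E\Xi_t^4\lesssim\varepsilon_j(m/r_j)^4$;*

(b) *$\mathbb E\Xi_N^2\ge(c\,s_{j+K_0}-C2^{-cj})(m/r_j)^2$;*

(c) *$\mathbb E|\mathcal E_t|\lesssim2^{-cj}m/r_j+\sum_{k<t}e_{t-1-k}\,\mathbb Eb_k$, where the numbers $e_n\ge0$ do not depend on $f$ and satisfy $\sum_{n<N}e_n\lesssim N^{1-c}$.*

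*Proof.* *A renewal measure.* Put $q_n=\mathbb ER(x_n)$. This sequence decreases to zero, and Lemma 2.1 gives $q_n\approx r_l$ for $n\approx2^l$. Define $u_n$ by $\sum_{i\le n}u_{n-i}q_i=1$ for all $n\ge0$. Then $(q_0u_n)$ is the renewal sequence of the distribution with tail $q_n/q_0$. So $u_n\ge0$, and any $n+1$ consecutive terms sum to at most $U_n=\sum_{i\le n}u_i$. The defining relation gives
$$
\frac{n+1}{\sum_{i\le n}q_i}\le U_n\le\frac1{q_n},
$$
and thus $U_{2^l}\approx1/r_l$ by (2.1).

Consider the measures
$$
G_n=\sum_{i\le n}u_{n-i}\operatorname{Law}(x_i),\qquad\text{for which }\int R\,dG_n=1.
$$
Lemma 2.1 gives, for $n<N$,
$$
G_n(I_l)\lesssim\frac1{r_l},\qquad\sum_{n<N}G_n(I_l)\lesssim\frac{2^l}{r_j},\qquad\int\max(1,y_j/x)^d\,dG_n\lesssim\frac1{r_j},\tag{3.4}
$$
and also
$$
G_n(\Delta_{j,K_0})\ge\tfrac12U_{N/4}\gtrsim1/r_j\qquad(N/2\le n<N).\tag{3.5}
$$

*The decomposition.* For $k<t$ and $n=t-1-k$, put
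$$
D_k^+=\int\Big(\int_{\psi_{a_k}(x)}^xf_k\Big)dG_n(x),\qquad D_k^-=\int\Big(\int_{1/2}^{1/2+R_{a_k}(x)}f_k\Big)dG_n(x).
$$
If $M(1)=0$, then $\iint M\circ\psi_a\,d\nu\,dG_n=\int M\,dG_{n+1}$. Hence (2.5) gives
$$
\int M_{f_{k+1}}\,dG_n=\int M_{f_k}\,dG_{n+1}+(D_k^+-\mathbb E_kD_k^+)-D_k^- .
$$
Sum over $k$. Since $G_0$ is concentrated at $1$, we get $B_t=\int M_f\,dG_t+\Xi_t+\mathcal E_t$, with
$$
\Xi_t=\sum_{k<t}(D_k^+-\mathbb E_kD_k^+),\qquad\mathcal E_t=\sum_{k<t}(b_k-D_k^-).
$$

*Proof of (a).* Write $m_k=m_{f_k}(y_j)$. By (2.3),
$$
0\le D_k^+\lesssim m_k\int v_{a_k}(x)\max(1,y_j/x)^d\,dG_n(x).
$$
Thus $D_k^+\lesssim m_k/r_j$ and $\mathbb E_k(D_k^+)^2\lesssim m_k^2\beta_n^2$, where
$$
\beta_n=\sum_{l<j}w(y_l)^{1/2}G_n(I_l)+w(y_j)^{1/2}/r_j .
$$
By Minkowski's inequality, (3.4), (2.1) and (2.2),
$$
\Big(\sum_{n<N}\beta_n^2\Big)^{1/2}\lesssim\frac1{r_j}\sum_{l\le j}\Big(\frac{s_lr_j}{r_l}\Big)^{1/2}\lesssim\frac{\varepsilon_j^{1/2}}{r_j}.
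$$
Now (a) follows from (3.2) and (3.3).

*Proof of (b).* Repeat the last computation with $v$ in place of $w^{1/2}$, so that $2^{-l}$ replaces $s_l$. This gives
$$
\sum_k\mathbb E(\mathbb E_kD_k^+)^2\lesssim2^{-cj}(m/r_j)^2.
$$
For $t=N$ and $k<N/2$, (3.5) gives $D_k^+\gtrsim v_{a_k}(y_{j+K_0})\,y_jf_k(y_j)/r_j$. By Lemma 2.2, $\sum_{k<N/2}y_j\mathbb Ef_k(y_j)\gtrsim Nm$. The Cauchy–Schwarz inequality then yields
$$
\sum_k\mathbb E(D_k^+)^2\gtrsim Nw(y_{j+K_0})(m/r_j)^2\approx s_{j+K_0}(m/r_j)^2.
$$
Subtracting the two estimates proves (b).

*Proof of (c).* We have
$$
b_k-D_k^-=b_k\Big(1-\int R_{a_k}\,dG_n\Big)+O\Big(b_k\int x^\kappa R_{a_k}\,dG_n\Big).
$$
For the first terms use Lemma 3.1 with $A'=1$ and $A\approx\sum_{l\le j}y_l^\kappa/r_l\lesssim2^{-cj}/r_j$. For the second put $e_n=\int x^\kappa R\,dG_n$. By (3.4) and (2.1),
$$
\sum_{n<N}e_n\lesssim\sum_{l\le j}y_l^\kappa\,2^lr_l/r_j\lesssim N^{1-c}.\qquad∎
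$$

**Lemma 3.3.** *For $y_j\le x\le y_{j-K}$,*
$$
\frac1N\sum_{t<N}\operatorname{Var}f_t(x)\le C_K\,\varepsilon_j(m/y_j)^2.
$$

*Proof.* Multiplicative constants may depend on $K$. With $n=t-1-k$,
$$
f_t=Q^tf+\sum_{k<t}Q^n(L_{a_k}^0-Q)f_k+\sum_{k<t}Q^nL_{a_k}^1f_k .
$$
The value $Q^ng(x)$ depends only on the restriction of $g$ to $(0,x]$. For $g\in\mathcal C$ and $n\le N$, (2.4) gives
$$
Q^ng(x)\lesssim g(x),\qquad|Q^{n+1}g(x)-Q^ng(x)|\lesssim g(x)/N.
$$

At $x$, the first sum has martingale increments bounded by $C(v_{a_k}(2x)+v(2x))f_k(x)$. Its variance is $\lesssim Nw(2x)(m/y_j)^2\lesssim\varepsilon_j(m/y_j)^2$.

By (2.4), the terms of the second sum are $b_k\varphi_n(a_k)(1+O(x^\kappa))$, where
$$
\varphi_n(a)=Q^nR_a'(x)\lesssim R_a(x)/x\lesssim y_j^{\kappa-1}.
$$
The means $\bar\varphi_n=\int\varphi_n\,d\nu$ satisfy $\bar\varphi_n\lesssim r_j/y_j$ and $|\bar\varphi_{n+1}-\bar\varphi_n|\lesssim r_j/(Ny_j)$. By (3.3) and Lemma 3.1, up to an $L^1$ error $\lesssim2^{-cj}m/y_j$ the second sum equals
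$$
\sum_{k<t}b_k\bar\varphi_{t-1-k}=\bar\varphi_0B_t+\sum_{0<k<t}(\bar\varphi_{t-k}-\bar\varphi_{t-1-k})B_k .
$$
Lemma 3.2(c) and (3.3) give $N^{-1}\sum_{t<N}\mathbb E|\mathcal E_t|\lesssim2^{-cj}m/r_j$.

Now let $t$ be uniform in $[0,N)$ and independent of $\omega$. By the above and Lemma 3.2(a), the variable $\xi=(y_j/m)(f_t(x)-P^tf(x))$ can be written as $\xi'+\xi''$, with $\mathbb E\xi'^2\lesssim\varepsilon_j$ and $\mathbb E|\xi''|\lesssim2^{-cj}$. Also $\mathbb E\xi^4\lesssim1$ by (3.3). Splitting according to whether $|\xi''|\le2^{-cj/2}$ gives $\mathbb E\xi^2\lesssim\varepsilon_j+2^{-cj/4}\lesssim\varepsilon_j$. ∎

### 3.2. Summing over scales

Put $\rho_n=(L_{a_{-1}}\cdots L_{a_{-n}}h)/h$. For each $x$, $\rho_n(x)$ is a positive martingale of mean one. Define random probability measures $\pi_n^x$ by
$$
L_{a_{-1}}\cdots L_{a_{-n}}(h\varphi)(x)=h(x)\rho_n(x)\int\varphi\,d\pi_n^x .
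$$
They depend only on $a_{-n},\dots,a_{-1}$, and
$$
\rho_{n+p}(x)=\rho_n(x)\int(\rho_p\circ\sigma^{-n})\,d\pi_n^x,\qquad\mathbb E[\rho_n(x)\pi_n^x]=\hat P^n(x,\cdot).\tag{3.6}
$$

**Lemma 3.4.** *The entropy $H_n(x)=\mathbb E[\rho_n(x)\log\rho_n(x)]$ satisfies $H_n(x)\lesssim\sum_{i=l}^j\varepsilon_i$ for $x\in I_l$, $l\le j$ and $n\le2^j$.*

*Proof.* Both $H_n(x)$ and $\operatorname{Var}\rho_n(x)$ are non-decreasing in $n$, and the first is at most the second. So Lemma 3.3 with $f=h$ gives
$$
H_n(x)\le C_K\varepsilon_l\qquad(x\in I_l,\ n\le2^{l+K}).\tag{3.7}
$$
By (3.6) and Jensen's inequality, $H_{n+p}\le H_n+\hat P^nH_p$. Take $p=2^{j+1}$ and average over $n<2^j$ to obtain
$$
H_{2^{j+1}}\le H_{2^j}+\Gamma_jH_{2^{j+1}}.
$$
Let $\delta_j=\sup_{x>y_{j+1}}\Gamma_jH_{2^{j+1}}(x)$, which is finite by (3.7). Then, for all $l$ and $j$,
$$
H_{2^{j+1}}(x)\le C_K\varepsilon_l+\sum_{l+K\le i\le j}\delta_i\qquad(x\in I_l).\tag{3.8}
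$$
Insert this in the definition of $\delta_j$ and use Lemma 2.3:
$$
\delta_j\le C_K'\varepsilon_j+C2^{-cK}\sum_{i\le j}2^{-c(j-i)}\delta_i .
$$
Here $C$ does not depend on $K$. For a large fixed $K$, induction and (2.2) give $\delta_j\lesssim\varepsilon_j$. Now apply (3.8). ∎

The next lemma shows that the fluctuations on different scales cannot cancel. A *dyadic interval* is a set of integers $I=[k2^i,(k+1)2^i)$, and $\bar b_I$ is the average of $b_t$ over $I$.

**Lemma 3.5.** *Let $f_0\in\mathcal C$ be past-measurable with $\mathbb Ef_0=h$, and let $2\le l<j$. Suppose that $\mathbb E|\bar b_I-1|\le\eta\le\frac18$ for all dyadic $I\subset[0,2^j)$ of length $2^l$. Then*
$$
\sum_{i=l}^{j-1}\frac{s_{i+K_0}^2}{\varepsilon_i}\lesssim\eta+2^{-cl}.
$$

*Proof.* Let $\Phi_i$ be the average of $\mathbb E\,\bar b_I^{1/2}$ over the dyadic $I\subset[0,2^j)$ of length $2^i$. Then $\Phi_j\le1$ and $\Phi_l\ge1-\eta$. So it suffices to prove
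$$
\Phi_{i+1}-\Phi_i\ge c\,s_{i+K_0}^2/\varepsilon_i-C2^{-ci}\qquad(l\le i<j).\tag{3.9}
$$

Take a dyadic interval of length $2N=2^{i+1}$ whose second half starts at $t$. Let $b'$ and $b''$ be the averages over its first and second halves. Put $z=m_{f_t}(y_i)/(Nr_i)$. Then $\mathbb Ez\approx1$, and $\mathbb E_tb''\approx z$ by (3.3). Consequently,
$$
\mathbb P(z<1/A)\le\mathbb P(b''<\tfrac12)+2\mathbb E[b'';z<1/A]\le2\eta+C/A.
$$
So for a large constant $A$, the event $\mathcal G=\{b'\le A,\ 1/A\le z\le A\}$ has probability at least $\frac12$. Let $\varphi(y)=\min(1,y^2)$. On $\mathcal G$,
$$
\sqrt{\frac{b'+b''}2}-\frac{\sqrt{b'}+\sqrt{b''}}2\approx\frac{(b''-b')^2}{(b'+b'')^{3/2}}\gtrsim\varphi(b''-b').\tag{3.10}
$$

Condition on $(a_k)_{k<t}$ and apply Lemma 3.2 to $f_t$. This gives $b''-b'=\zeta+(\Xi_N+\mathcal E_N)/N$, where $\zeta$ is conditionally constant. Let $D$ be the difference of two conditionally independent copies of $\Xi_N/N$. Using $\varphi(y+y')\le2\varphi(y)+2\varphi(y')$, the Cauchy–Schwarz inequality and Lemma 3.2(a),(b), we get on $\mathcal G$
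$$
4\,\mathbb E_t\varphi(\zeta+\Xi_N/N)\ge\mathbb E_t\varphi(D)\ge\frac{(\mathbb E_tD^2)^2}{\mathbb E_t(D^2+D^4)}\ge c\,\frac{s_{i+K_0}^2}{\varepsilon_i}-C2^{-ci}.
$$
Since $\mathbb Eb_k=1$ for all $k$, Lemma 3.2(c) gives $\mathbb E\varphi(\mathcal E_N/N)\le\mathbb E|\mathcal E_N|/N\lesssim2^{-ci}$. The left side of (3.10) is always non-negative, so (3.9) follows. ∎

**Proof of Theorem 3.1.** Almost surely the martingales $\rho_n(x)$ converge at all rational $x$. Since $h\rho_n\in\mathcal C$, the convergence is locally uniform. The limit $h_\omega$ of $h\rho_n$ is past-measurable and solves (3.1). The event $\{h_\omega\equiv0\}$ is $\sigma$-invariant, so it has probability $0$ or $1$.

If $\mathcal I<\infty$, then $\sum\varepsilon_i<\infty$, and $\rho_n(x)$ is uniformly integrable by Lemma 3.4. This proves (a).

Suppose that $h_\omega\not\equiv0$. By Fatou's lemma $\mathbb Eh_\omega\le h$. Moreover $\mathbb Eh_\omega$ is a non-zero $P$-invariant element of $\mathcal C$, so it is a positive multiple of $h$. Let $f_0$ be the multiple of $h_\omega$ with mean $h$. The sequence $(b_t)$ is stationary and ergodic. By the $L^1$ ergodic theorem, Lemma 3.5 applies with some $l$ and every $j>l$. So $\sum_is_{i+K_0}^2/\varepsilon_i<\infty$. The Cauchy–Schwarz inequality and (2.2) give
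$$
\Big(\sum_{i\le j}s_{i+K_0}\Big)^2\lesssim\sum_{i\le j}\varepsilon_i\lesssim1+\sum_{i\le j}s_i .
$$
Hence $\sum s_i<\infty$, which proves (b). ∎

### 3.3. Conservativity and type III

From now on we assume $s(x)\to0$, so that $\varepsilon_j\to0$.

**Lemma 3.6.** *Let $\delta>0$ and $1\le l\le j$. There are an integer $t\ge2^j$ and a positive function $\xi$ of $a_0,\dots,a_{t-1}$ such that*
$$
\frac{f_t(y_l)}{h(y_l)}\ge\xi\,\frac{f(y_j)}{h(y_j)}\quad\text{for all }f\in\mathcal C,\qquad\mathbb E\log^-\xi\le\delta(j-l)+C_\delta .
$$

*Proof.* Let $g(x)=h(y_j)\min(1,(y_j/x)^d)$. Then $g\in\mathcal C$ and $m_g(y_j)\approx y_jh(y_j)$. Every $f\in\mathcal C$ satisfies $f\ge g\,f(y_j)/h(y_j)$.

Let $2^j\le t<2^{j+1}$. Decomposing at the first visit to $Y$ gives $P^tg\ge\sum_{i<t}P^{t-i}(1_YQ^ig)$. For $2^{j-1}\le i<t$, Lemma 2.1(iii) gives
$$
\inf_YQ^ig\gtrsim\int_YQ^ig=\mathbb E\int_{x_{i+1}}^{x_i}g\ge\mathbb E[x_iv(x_i)g(x_i)]\gtrsim r_j .
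$$
Since $P1_Y\gtrsim1$, Lemma 2.2 yields
$$
P^tg\gtrsim r_j\sum_{n<2^{j-1}}P^n1\gtrsim h\quad\text{on }[y_j,1].\tag{3.11}
$$

Fix $K$, and suppose first that $l\ge j-K$. By Lemma 3.3 we can choose $t\in[2^j,2^{j+1})$ so that $\xi=g_t(y_l)/h(y_l)$ has variance at most $C_K\varepsilon_j$. By (3.11), $\mathbb P(\xi<c_0)\to0$ as $j\to\infty$, for some $c_0>0$ independent of $K$. By (2.3) and (2.4),
$$
\log^-\xi\le C_K+C\sum_{k<t}v_{a_k}(2y_j),
$$
and the right side is bounded in $L^2$, uniformly in $j$. So $\mathbb E\log^-\xi\le C_K$ for all $j$, and $\mathbb E\log^-\xi\le1+\log^-c_0$ for $j\ge j_0(K)$.

For general $l$, compose such steps along $j,j-K,j-2K,\dots,l$. It remains to choose $K\ge(1+\log^-c_0)/\delta$. ∎

Since $\mathbb E\log\rho_n(x)$ is non-increasing in $n$, the lemma implies, for all $l$ and $j$,
$$
\mathbb E\log\rho_n(x)\ge-\delta(j-l)^+-C_\delta\qquad(x\in I_l,\ n\le2^j).\tag{3.12}
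$$

**Lemma 3.7.** *$\Theta$ is conservative and ergodic. Every non-zero solution $g$ of (3.1) is past-measurable, and $g_\omega\in\mathcal C\setminus\{0\}$ almost surely.*

*Proof.* *Conservativity.* Let $F_j=\sum_{n<2^j}\mathcal L^n1$. Its fibres lie in $\mathcal C$ and have integral $2^j$, so $F_j(y_j)\le2^j/y_j$. By Lemma 2.2, $\mathbb EF_j(y_j)\approx2^j/y_j$. Hence $F_j(y_j)/h(y_j)\ge c/r_j$ with probability at least $c$.

Apply Lemma 3.6 with $l=1$. The variable $\xi$ is independent of $F_j$, and $\xi\ge e^{-2\delta j-2C_\delta}$ with probability at least $\frac12$. By stationarity,
$$
\mathbb P\big(F_\infty(1)\ge c\,e^{-2\delta j-2C_\delta}/r_j\big)\ge c\qquad\text{for every }j.
$$
For small $\delta$, (2.1) shows that $F_\infty\equiv\infty$ with positive probability. This event is $\sigma$-invariant, so it has probability one. Thus $\Theta$ is conservative.

*Ergodicity.* Let $E$ be an invariant set, with fibres $E_\omega$. By Lemma 2.1(ii), almost every orbit visits $Y$ infinitely often. If the orbit of $x$ is in $Y$ at time $n$, let $\phi$ be the corresponding inverse branch of $T_{a_{n-1}}\circ\cdots\circ T_{a_0}$. Then $\phi'\in\mathcal C$. So $\phi$ has distortion at most $2^d$ on $Y$, and $\lambda(\phi Y)\le\frac12\lambda(\phi X)$. In particular the intervals $\phi Y$ shrink to $x$.

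By the Lebesgue density theorem, $\lambda(Y\setminus E_{\sigma^n\omega})\to0$ along the visits, for almost every $(\omega,x)\in E$. By conservativity, the set
$$
\{(\omega,x)\in E:\ x\in Y,\ \lambda(Y\setminus E_\omega)>\delta\}
$$
is therefore null for every $\delta>0$. So $E_\omega\cap Y$ is null or conull in $Y$, and $E_{\sigma\omega}=S_{a_0}(E_\omega\cap Y)$ is null or conull in $X$. Since $\sigma$ is ergodic, $E$ is trivial.

*Invariant densities.* By the first two parts, $g>0$ almost everywhere. For large $K$, the past-measurable set
$$
A=\big\{\omega:\ \mathbb E_0\,\lambda\{x\in Y:g_\omega(x)\le K\}\ge\tfrac14\big\}
$$
has positive measure. Put $D=A\times Y$ and $D'=D\cap\{g\le K\}$. The first return map to $D$ is conservative and ergodic, and it preserves the density $g|_D$. Its transfer operator is $\mathcal L_D=1_D\mathcal R$, where
$$
\mathcal R\varphi=\sum_{n\ge0}(\mathcal L1_{D^c})^n\mathcal L(1_D\varphi),\qquad\text{and}\qquad g=\mathcal Rg.
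$$
On fibres, each term of $\mathcal R$ is a composition of operators $L_a$, $L_a^0$ and $L_a^1$. Hence $\mathcal L_D^n1$ is past-measurable, and its fibres are restrictions to $Y$ of elements of $\mathcal C$. It follows that
$$
\int_{D'}\mathcal L_D^n1\ge\tfrac14\,\mathbb E\big[1_A\inf_Y\mathcal L_D^n1\big]\gtrsim\int_D\mathcal L_D^n1=\tfrac12\mathbb P(A).
$$
We have $\int_{D'}g<\infty$. If $\int_Dg$ were infinite, almost every induced orbit would visit $D'$ with frequency zero, contradicting the last bound. So $\int_Dg<\infty$. By the mean ergodic theorem, the Cesàro means of $\mathcal L_D^n1$ converge in $L^1$ to a positive multiple of $g|_D$. The two asserted properties pass to $g|_D$, and then to $g=\mathcal Rg$. ∎

Write $W_n=\rho_n(\frac12)$ and $\pi_n=\pi_n^{1/2}$.

**Lemma 3.8.** *There are integers $n_j\le2^{j+1}$, tending to infinity, such that*
$$
\lim_{K\to\infty}\ \sup_j\ \mathbb E\,\pi_{n_j}(X\setminus\Delta_{j,K})=0.
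$$

*Proof.* Let $V_j=2^{\theta(j-l)^+}$ on $I_l$. By Lemma 2.3, $\Gamma_jV_j\lesssim1$. Starting from $n_1=0$, we choose $n_j$ so that $\Psi_j=\mathbb E\log\int V_j\,d\pi_{n_j}$ stays bounded.

Let $n=n_{j-1}$, and let $p$ be independent of $\omega$ and uniform in $[0,2^j)$. Then
$$
\mathbb E\Big[\frac{W_{n+p}}{W_n}\int V_j\,d\pi_{n+p}\Big]=\mathbb E\int\Gamma_jV_j\,d\pi_n\lesssim1.
$$
By Jensen's inequality, (3.6) and (3.12),
$$
\mathbb E\log\int V_j\,d\pi_{n+p}\le C-\mathbb E\log\frac{W_{n+p}}{W_n}\le C_\delta+\frac{\delta}{\theta\log2}\,\Psi_{j-1}.
$$
Take $\delta=\frac12\theta\log2$. For some value of $p$, the choice $n_j=n+p$ gives $\Psi_j\le C+\frac12\Psi_{j-1}$.

The variables $\int V_j\,d\pi_{n_j}\ge1$ are therefore tight, which controls the mass above $y_{j-K}$. Lemma 2.1(i) controls the mass below $y_{j+K}$. Finally, $n_j\to\infty$ because $\pi_n$ is supported in $[2^{-n-1},1]$. ∎

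**Proof of Theorem 3.2.** By Theorem 3.1 and Lemma 3.7, it remains to exclude a past-measurable solution $g_\omega\in\mathcal C\setminus\{0\}$ of (3.1) when $\sum s_i=\infty$. Suppose that one exists. Being measurable, it is almost insensitive to remote coordinates of $\omega$. We show that this contradicts Lemma 3.5.

Put
$$
\Lambda_n(f)=L_{a_{-1}}\cdots L_{a_{-n}}f(\tfrac12)=W_n\int(f/h)\,d\pi_n .
$$
Choose $\delta_n\to0$ and positive functions $\hat g_n$ of $a_{-n},\dots,a_{-1}$ such that $\mathbb P(|g_\omega(\frac12)/\hat g_n-1|>\delta_n)\le\delta_n$. We have $g_\omega(\frac12)=\Lambda_k(g_{\sigma^{-k}\omega})$, and $g_{\sigma^{-k}\omega}$ is independent of $a_{-k},\dots,a_{-1}$. So any $g'$ which is distributed as $g_\omega$ and independent of $\omega$ satisfies
$$
\mathbb P\big(|\Lambda_k(g')/\hat g_n-1|>\delta_n\big)\le\delta_n\qquad(k\ge n).\tag{3.13}
$$

Let $j\to\infty$. Put $n=n_j$, and let $J$ be the least integer with $\sum_{i=j}^Js_i\ge1$. Let $K=K(j)\to\infty$ so slowly that, for the constants $C_K$ below,
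$$
\sum_{|i-j|\le3K}\varepsilon_i\to0,\qquad C_K\sup_{i\ge j}\varepsilon_i^{1/2}\to0,\qquad C_K\delta_n\to0.
$$
Then $j-3K\to\infty$ and eventually $J>j+3K$. Moreover,
$$
\sum_{i=j+2K}^{J-1}s_{i+K_0}\to1,\qquad\sum_{i=j-K}^{J+1}\varepsilon_i\lesssim1.\tag{3.14}
$$
Let $p$ be uniform in $[2^J,2^{J+1})$ and let $\omega'$ be a copy of $\omega$, with $p,\omega,\omega'$ independent.

*Step 1: the ratio $z=W_{n+p}/W_n$ is almost determined by $\omega'$ and $a_{-n},\dots,a_{-1}$.* Put $N=2^{J+2K}$, $g_t'=g_{\sigma^t\omega'}$ and
$$
F=\frac1N\sum_{t<N}g_t',\qquad\bar F=\frac1N\sum_{t<N}P^tg_0',\qquad\chi=\bar F(\tfrac12).
$$
Apply Lemmas 2.2 and 3.3 conditionally on $g_0'$. They give $\bar F\lesssim\chi h$ on $[y_{J+K},1]$ and, uniformly in $x\in\Delta_{J,K}$,
$$
\mathbb E\Big|\frac{F(x)}{\chi h(x)}-1\Big|\lesssim s(x)+x^\kappa+2^{-cK}+C_K\varepsilon_{J+2K}^{1/2}\to0.
$$

The random measure $\tilde\pi=z\pi_{n+p}$ is independent of $\omega'$, and its total mass $z$ has mean one. By Lemma 2.3, its expected mass above $y_{J-K}$ is $\lesssim2^{-cK}$. By Lemma 2.1(i), with probability tending to one it has no mass below $y_{J+K}$. Therefore
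$$
\int\frac F{\chi h}\,d\tilde\pi=z+o_{\mathbb P}(1),\qquad\int_{X\setminus\Delta_{J,K}}\frac F{\chi h}\,d\tilde\pi=o_{\mathbb P}(1).\tag{3.15}
$$

The first integral is the average over $t<N$ of $\Lambda_{n+p}(g_t')/(\chi W_n)$. Put $\zeta=\hat g_n/(\chi W_n)$. By (3.13), these terms lie between $(1-\delta_n)\zeta$ and $(1+\delta_n)\zeta$, except for a fraction of the indices $t$ whose mean is at most $\delta_n$. By (3.3),
$$
\mathbb E\max_{t<N}\,\sup_{\Delta_{J,K}}\frac{g_t'}{\chi h}\le C_K .
$$
Since $C_K\delta_n\to0$, this and the second part of (3.15) show that the exceptional indices contribute $o_{\mathbb P}(1)$ to the average. So $z+o_{\mathbb P}(1)=\zeta(1+o_{\mathbb P}(1))$. As $z$ is tight, $z-\zeta=o_{\mathbb P}(1)$.

*Step 2: concentration at the mean.* Let $\pi'$ be $\pi_n$ conditioned on $\Delta_{j,K}$, or the point mass at $y_j$ if that interval has no mass. By (3.6) and Lemma 3.8,
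$$
z-\int(\rho_p\circ\sigma^{-n})\,d\pi'\to0\quad\text{in }L^1.
$$
Conditioning on $\omega'$ and $a_{-n},\dots,a_{-1}$ fixes $\pi'$ and $\zeta$, and does not change the law of $\rho_p\circ\sigma^{-n}$. So there are deterministic probability measures $\pi^{(j)}$ on $\Delta_{j,K}$ and numbers $\zeta_j$ such that
$$
\int\rho_p\,d\pi^{(j)}-\zeta_j=o_{\mathbb P}(1).
$$
These integrals have mean one. By Lemma 3.4, (3.14) and Jensen's inequality their entropies are bounded, so they are uniformly integrable. Hence they converge to $1$ in $L^1$. Since $p\ge2^J$, the martingale property gives
$$
\max_{t\le2^J}\ \mathbb E\Big|\int\rho_t\,d\pi^{(j)}-1\Big|\to0.\tag{3.16}
$$

*Step 3: passage to time averages.* Now let $f_0=h$, so that $f_t/h$ has the law of $\rho_t$. Let $l=j+2K$, let $I\subset[0,2^J)$ be dyadic of length $2^l$, and let $x\in\Delta_{j,K}$. Sum (2.5) over $t\in I$ and divide by $2^lR(x)$. The left side telescopes, and its $L^1$ norm is $\lesssim2^{-l}/v(x)\le2^{-K}$. By Proposition 2.1,
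$$
2^{-l}\sum_{t\in I}\frac{v_{a_t}(x)}{v(x)}\,\frac{f_t(x)}{h(x)}-2^{-l}\sum_{t\in I}\frac{R_{a_t}(x)}{R(x)}\,b_t\to0
$$
in $L^1$, uniformly in $I$ and $x$.

We may replace $v_{a_t}(x)/v(x)$ by $1$. Indeed, the variables $f_t(x)/h(x)$ are uniformly integrable by Lemma 3.4. After truncating them at a level $A$, the error is a martingale of variance at most $A^2s(x)2^{-l}/v(x)$, which tends to zero.

We may also replace $R_{a_t}(x)/R(x)$ by $1$. Lemma 3.1, applied conditionally at the start of $I$, bounds this error in $L^1$ by $C(x^\kappa r_l/R(x))^{1/2}$, which tends to zero.

Integrating against $\pi^{(j)}$ and using (3.16), we obtain $\max_I\mathbb E|\bar b_I-1|\to0$. Lemma 3.5 now gives
$$
\sum_{i=l}^{J-1}s_{i+K_0}^2/\varepsilon_i\to0.
$$
By the Cauchy–Schwarz inequality, this contradicts (3.14). ∎

## 4. Examples

Condition (2) is easy to check. Suppose that $\tau(x)=x(1+g(x))$, where $g$ increases from $g(0)=0$ to $g(\frac12)=1$. Then $\tau'\ge1+g$, so (1) and (2) hold on the left branch whenever
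$$
0\le\tau''\le d\,g'.\tag{4.1}
$$
On the right branch, $S(x)=(2x-1)^q$ satisfies (2) for every $q\ge1$.

### 4.1. Random LSV maps with a critical point

Let $a=(p,q)$ have an arbitrary law on a compact subset of $(0,\infty)\times[1,\infty)$, and put
$$
\tau_a(x)=x\big(1+(2x)^p\big),\qquad S_a(x)=(2x-1)^q.
$$
This includes the family of [IT, §4.4]. The case $q=1$ gives random LSV maps.

**Proposition 4.1.** *Suppose that $\operatorname{ess\,inf}p\cdot\operatorname{ess\,sup}q>1$. Then $\Theta$ is conservative and ergodic, and it preserves the infinite measure with density $h_\omega(x)>0$. Moreover,*
$$
\mathbb Eh_\omega(x)=h(x)\sim\frac{\int x^{1/q}\,d\nu}{2x\int(2x)^p\,d\nu}\qquad(x\to0).
$$

*Proof.* Inequality (4.1) holds for $d\ge1+\max p$. We have $v_a(x)=(2x)^p(1+O(x^p))$ and $R_a(x)=x^{1/q}/2$. So (3) holds, and (4) holds with $\alpha=\operatorname{ess\,inf}p$ and $\gamma=1/\operatorname{ess\,sup}q$. Finally $s(x)\lesssim x^\alpha$, so $\mathcal I<\infty$. Apply Proposition 2.1 and the two theorems. ∎

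More generally, $s\le\operatorname{ess\,sup}_av_a$. So under (0)–(4), a quenched measure exists whenever the derivatives $\tau_a'$ have a common Dini modulus of continuity at $0$.

### 4.2. Small perturbations of an LSV map which are of type III

Fix $\alpha>1$, $t\in(0,1]$ and $q\in\mathbb R$. For $a\in(0,1]$, let $S_a(x)=2x-1$ and $\tau_a(x)=x(1+g_a(x))$, where
$$
g_a(x)=(1-t)(2x)^\alpha+t\Big(\frac{(1+2a)x}{x+a}\Big)^\alpha .
$$
Put $\ell(a)=\log(e/a)$, and let $\nu$ have density proportional to $a^{\alpha-1}\ell(a)^{-q}$.

Each $T_a$ is analytic on $(0,\frac12]$ and on $Y$, and its indifferent fixed point has the same order as that of the LSV map with parameter $\alpha$. Its branches lie within $C^1$ distance $O(t)$ of those of the LSV map, uniformly in $a$.

**Proposition 4.2.** *The skew product $\Theta$ is conservative and ergodic. It has an equivalent $\sigma$-finite invariant measure if $q>1$, and it is of type III if $q\le1$.*

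*Proof.* For $g=(x/(x+a))^\alpha$ we have $(xg)''=(\alpha+1)\frac a{x+a}\,g'$. For $g=x^\alpha$ we have $(xg)''=(\alpha+1)g'$. So (4.1) holds with $d=\alpha+1$. Also $R_a(x)=x/2$.

The function $\Lambda(x)=1+\int_x^1\ell(a)^{-q}\,da/a$ is slowly varying at $0$. Splitting the integrals at $a=x$ gives, as $x\to0$,
$$
\int g_a(x)\,d\nu\sim C\,x^\alpha\Lambda(x),\qquad\int g_a(x)^2\,d\nu\approx x^\alpha\ell(x)^{-q}.
$$
With $y=\psi_a(x)$, we have $v_a(x)=g_a(y)/(1+g_a(y))$ and $g_a(y)\le g_a(x)\le(1+g_a(y))^\alpha g_a(y)$. Hence $v_a\approx g_a$ and $v_a=g_a+O(g_a^2)$ on $(0,\frac12]$.

It follows that (4) holds with indices $\alpha$ and $1$, and that
$$
s(x)\approx\frac{\ell(x)^{-q}}{\Lambda(x)}=-x\,(\log\Lambda)'(x)\to0.
$$
So $\mathcal I<\infty$ exactly when $\Lambda$ is bounded, that is, when $q>1$. The two theorems complete the proof. ∎

The choice $\alpha=2$, $t=1$, $q=0$ is the random map (1.2). Its annealed density is of order $1/(x^2\log(e/x))$, and it has no absolutely continuous quenched $\sigma$-finite invariant measure.
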